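# Eigenvectors of non self-adjoint almost Mathieu operators for all irrational frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha$ be irrational, $\beta>0$, $|\delta|>1$, and let $h(\delta)$ act on $\ell^2(\mathbb Z)$ by
$$(h(\delta)\xi)_n=\xi_{n+1}+\xi_{n-1}+\beta\left(\delta e^{2\pi i\alpha n}+\delta^{-1}e^{-2\pi i\alpha n}\right)\xi_n .$$
Put $R=\beta|\delta|$ and
$$S_p(R)=\sum_{k\ge1}\left(kR^k|\sin\pi\alpha k|\right)^{-p},\qquad b(\alpha)=\limsup_{k\to\infty}\frac{-\log|\sin\pi\alpha k|}{k}.$$
If $S_2(R)=\infty$, then $h(\delta)$ has no eigenvalues. If $S_2(R)<\infty$, then every point of its spectrum becomes an eigenvalue after a rotation of $\delta$, the eigenvectors satisfy
$$\limsup_{|n|\to\infty}|\xi_n|^{1/|n|}=e^{b(\alpha)}/R,$$
and the root vectors are complete for every argument of $\delta$. The operator is similar to a normal one if and only if $S_1(R)<\infty$ and its spectrum is a non-singular curve. For any complex analytic potential, convergence of $S_2(e^L)$ is necessary for an eigenvalue with Lyapunov exponent $L>0$. It is sufficient, at a suitable phase, where the acceleration jumps by one.

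## Introduction

The operators $h(\delta)$ are obtained from the almost Mathieu operator $h=h(1)$ by moving its phase off the unit circle. Riedel [R, Theorem 2.16] proved that, if $\beta>1$ and $b(\alpha)=0$, each point of their spectrum is an eigenvalue for a suitable argument of $\delta$, with $\limsup|\xi_n|^{1/|n|}\le 1/R$. He also identified $\delta$ as a multivalued analytic function $G$ of the eigenvalue. Earlier, Sarnak [S] had treated the potential $ae^{2\pi i\alpha n}$ for diophantine $\alpha$. Later work on complex potentials describes the Lyapunov exponent, the density of states and the spectrum as a set ([A], [WWYZ], [WYZ]).

The self-adjoint operator has pure point spectrum for almost every phase if $\log\beta>b(\alpha)$, and no eigenvalues if $0<\log\beta<b(\alpha)$ [AYZ]. Both behaviours occur on the dividing line [AJZ]. For real analytic potentials see [GJ] and the history given there. These results suggest the threshold $\log R=b(\alpha)$ for $h(\delta)$, but not what happens at the threshold.

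We remove both of Riedel's hypotheses and decide every case. Eigenvalues exist exactly when $S_2(R)<\infty$ (Theorem 3.3). In that case the root vectors are complete, with no exceptional phases (Theorem 3.6). The series $S_1(R)$ and the critical points of $G$ decide whether $h(\delta)$ can be diagonalized by a bounded invertible operator (Theorem 4.4). In terms of the partial quotients $a_n$ and denominators $q_n$ of $\alpha$,
$$S_p(R)<\infty\iff\sum_n\left(a_{n+1}R^{-q_n}\right)^p<\infty .$$

The first two paragraphs deal with arbitrary analytic potentials. Paragraph 1 proves necessity. It refines Gordon's argument ([Go], [AYZ]) so that only a constant factor is lost at each scale.

Paragraph 2 proves sufficiency by reducing the dual equation to a scalar one. The use of slowly growing dual solutions and their current, and the counting of zeros of the trace, are known from the self-adjoint theory ([GJYZ], [GJ], [LWYZ]). We construct what is needed for complex potentials. The additional point is an asymptotic formula for the Fourier coefficients that meet the small divisors.

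Paragraphs 3 and 4 return to $h(\delta)$. All its eigenvectors turn out to share one factor, the exponential of a lacunary series. Dividing out this factor gives completeness, and its size governs similarity to a normal operator. For $|\delta|=1$ we obtain only the necessary condition of paragraph 1.

## 1. A necessary condition for eigenvalues

Let $\omega=e^{2\pi i\alpha}$, and let $\|k\alpha\|$ be the distance from $k\alpha$ to $\mathbb Z$. Integrals over the unit circle $\mathbb T$ refer to normalized Haar measure, and $\langle F\rangle_t$ is the mean of $F(x)$ over $|x|=e^t$. The letters $c,C$ denote positive constants.

Let $V(x)=\sum V_kx^k$ be holomorphic near $\mathbb T$, and put
$$(H_x\xi)_n=\xi_{n+1}+\xi_{n-1}+V(\omega^nx)\xi_n .$$
With $(u\xi)_n=\xi_{n-1}$ we have $H_{\omega x}=u^{-1}H_xu$. By norm continuity, the spectrum of $H_x$ and the norms of holomorphic functions of $H_x$ are therefore the same for all $x\in\mathbb T$. Eigenspaces are one-dimensional, since the Wronskian is constant. Let
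$$A(x)=\begin{pmatrix}E-V(x)&-1\\1&0\end{pmatrix},\quad A_n(x)=A(\omega^{n-1}x)\cdots A(x),\quad L(E,t)=\lim_n\tfrac1n\langle\log\|A_n\|\rangle_t .$$
The function $L(E,\cdot)$ is convex. A tilde indicates that $\alpha$ has been replaced by a convergent $\tilde\alpha$ with large denominator $q$. The trace of $\tilde A_q(x)$ is invariant under $x\mapsto\tilde\omega x$, and we write it as $D(x^q)$.

Fix $E$ with $L=L(E,0)>0$, and let $0<\varepsilon<L/8$. The uniform subadditive ergodic theorem [F], continuity of one fixed iterate, and submultiplicativity give $t_0>0$ such that
$$\|A_n(x)\|,\ \|\tilde A_n(x)\|\le Ce^{(L+\varepsilon)n}\qquad(|\log|x||\le t_0,\ n\ge0).\tag{1.1}$$
After decreasing $t_0$, the same holds for two derivatives in $x$.

Let $Q$ be the set of denominators $q\ge q_*$ with $\|q\alpha\|<e^{-3Lq/4}$. We take $q_*$ so large that consecutive elements of $Q$ have ratio at least $3$ and $\sum_Qq\|q\alpha\|<1/6$. Put
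$$\gamma_q=\frac{e^{-Lq}}{q(1-\omega^q)},\qquad q\in Q .$$

**1.1 Lemma.** *If the $\gamma_q$ are bounded, then $b(\alpha)\le L$ and $\|k\alpha\|\ge ce^{-3Lk/4}$ for positive $k\notin Q$. Consequently, $S_p(e^L)<\infty$ if and only if $\sum_Q|\gamma_q|^p<\infty$.*

**Proof:** Every denominator $q$ satisfies $\|q\alpha\|\ge ce^{-Lq}/q$. Suppose $k\notin Q$ is large and $\|k\alpha\|<e^{-3Lk/4}$. By Legendre's theorem, $k=jq$ and $\|k\alpha\|=j\|q\alpha\|$ for some denominator $q$ and some $j\ge2$. Then $\|k\alpha\|\ge ce^{-Lk/2}/k$, a contradiction. The remaining claims follow. ∎

The same argument gives the continued fraction form of the criterion stated in the introduction. For $R\le1$ both series there diverge.

For a solution $\xi$ of the difference equation and $k\ge1$, put $Y_l=(\xi_{lk},\xi_{lk-1})^T$ and $B_l=A_k(\omega^{lk}x)$. Since $B^{-1}=\operatorname{tr}B-B$ in $SL(2,\mathbb C)$,
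$$Y_{l+1}+Y_{l-1}=(\operatorname{tr}B_{l-1}+B_l-B_{l-1})Y_l .\tag{1.2}$$
Here $\|B_l-B_{l-1}\|\le C\theta_k$, where $\theta_k=\|k\alpha\|e^{(L+\varepsilon)k}$.

**1.2 Lemma.** *For $q\in Q$ and $x\in\mathbb T$, $|\partial_x\operatorname{tr}A_q(x)|\le Cqe^{Lq}$.*

**Proof:** By Cauchy's estimate it suffices to show $|\operatorname{tr}A_q|\le Ce^{Lq}$ for $|\log|x||\le1/q$. Telescoping gives $A_q-\tilde A_q=O(q\theta_q)$. By (1.1), the Laurent coefficients of $D$ satisfy $|d_j|\le Ce^{(L+\varepsilon-t_0|j|)q}$. Hence, on this thin annulus,
$$\operatorname{tr}A_q(x)=D_0(x^q)+o(e^{Lq}),\qquad D_0(X)=\sum_{|j|\le j_0}d_jX^j,$$
with $j_0$ independent of $q$. We must bound $M=\max_{|j|\le j_0}|d_j|$, and may assume $M\ge e^{Lq}$.

Choose $\varrho\in[1,2]$ at distance at least $c$ from the moduli of all zeros of $D_0$. Factoring $D_0$ shows that $|D_0|\ge cM$ on $|X|=\varrho$. For every $x$ with $|x|^q=\varrho$, (1.2) with $k=q$ now gives
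$$|Y_{l+1}|\ge cM|Y_l|-|Y_{l-1}| .$$
Some solution has $|Y_1|\ge|Y_0|>0$, and it grows at least like $(cM/2)^l$. Thus
$$cM/2\le \exp\left(qL(E,q^{-1}\log\varrho)\right)\le Ce^{Lq},$$
because $L(E,\cdot)$ is Lipschitz near $0$. ∎

**1.3 Theorem.** *Suppose $L=L(E,0)>0$ and $H_x\xi=E\xi$ with $x\in\mathbb T$ and $0\ne\xi\in\ell^2(\mathbb Z)$. Then*
$$S_2(e^L)<\infty,\qquad\limsup_{|n|\to\infty}|\xi_n|^{1/|n|}\ge e^{b(\alpha)-L}.$$

**Proof:** Normalize $|Y_0|=1$. For fixed $l\ne0$, $Y_l\to0$ as $k\to\infty$. The case $l=0$ of (1.2) gives $|\operatorname{tr}B_0|\le o(1)+C\theta_k$. The case $l=1$ then gives $\theta_k|Y_1|\ge c$. Since $\varepsilon$ is arbitrary, the second claim follows.

Now let $k=q\in Q$, and write $\omega^q=e^{i\vartheta}$ with $|\vartheta|=2\pi\|q\alpha\|$. Put
$$N=i\vartheta xA_q'(x),\qquad\tau=\operatorname{tr}N,\qquad Z=(\operatorname{tr}B_0-\tau)I+N .$$
Then $\tau$ and $Z$ are $O(e^{(L/4+\varepsilon)q})$. Taylor's formula gives $B_l=B_0+lN+O(e^{(-L/2+\varepsilon)q})$ for $|l|\le4$. So (1.2) becomes
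$$(\mathcal DY)_l:=Y_{l+1}+Y_{l-1}-l\tau Y_l=ZY_l+O(e^{(-L/2+\varepsilon)q}),\qquad|l|\le3 .$$
The operator $\mathcal D$ commutes with $Z$. With $s=\operatorname{tr}Z$ and $d=\det Z$, the Cayley–Hamilton theorem yields $(\mathcal D^2-s\mathcal D+d)Y=O(e^{(-L/4+2\varepsilon)q})$ at the sites $|l|\le2$. Written out,
$$\begin{aligned}Y_{l+2}+Y_{l-2}&-(s+(2l+1)\tau)Y_{l+1}-(s+(2l-1)\tau)Y_{l-1}\\&+(d+2+ls\tau+l^2\tau^2)Y_l=o(1).\end{aligned}$$

Let $m_q=\max_{0<|l|\le4}|Y_l|$ and $W=1+|s|+|\tau|$. Suppose $m_q(1+|\tau|)\to0$ along a subsequence. The equation for $l=0$ gives $d+2=o(W)$. Those for $l=\pm1$ then give $s\pm\tau=o(W)$. Hence $W\to1$, and the equation for $l=2$ gives $Y_0=o(1)$, which is false.

Therefore $m_q\ge c/(1+|\tau|)$. By Lemma 1.2, $|\tau|\le C/|\gamma_q|$, so $m_q\ge c\min(1,|\gamma_q|)$. Since $\sum_Qm_q^2\le C\|\xi\|^2$, Lemma 1.1 finishes the proof. ∎

## 2. Eigenvectors at simple points

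We use two results of Avila [A, Theorems 5 and 6]. The function $L(E,\cdot)$ is piecewise affine with integer slopes. If $L(E,t)>0$, it is affine near $t$ if and only if the cocycle $A$ is uniformly hyperbolic on $|x|=e^t$. In that case $E-H_x$ is invertible on this circle.

Call $E_0$ *simple* if $L=L(E_0,0)>0$ and the right and left slopes $\kappa_\pm$ of $L(E_0,\cdot)$ at $0$ satisfy $\kappa_+-\kappa_-=1$. Fix such a point and a number $\ell\in(3L/4,L)$. Choose $\sigma>0$ so small that
$$|V_k|\le Ce^{-4\sigma|k|},\qquad L(E_0,t)=L+\kappa_\pm t>\ell\quad\text{for }0\le\pm t\le4\sigma .$$

On the two rings $\sigma\le\pm\log|x|\le3\sigma$ the cocycle is uniformly hyperbolic. By unique ergodicity its rate uniformly exceeds $\ell$. The cone criterion for a fixed iterate shows that this persists for $E$ in a disc $U$ about $E_0$, and with $\tilde\alpha$ in place of $\alpha$.

Thus the entries $\Gamma_{jl}(x)$ of $(E-H_x)^{-1}$, as well as $\tilde\Gamma_{jl}(x)$, are holomorphic in $(E,x)$ and are $O(e^{-\ell'|j-l|})$ for some $\ell'>\ell$. The resolvent identity gives
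$$\tilde\Gamma_{jl}-\Gamma_{jl}=O\left(|\tilde\alpha-\alpha|(1+j^2)e^{-\ell'|j|}\right),\qquad l\in\{-1,0\}.\tag{2.1}$$

The variable $z$ will range over $\mathcal A=\{|\log|z||\le\ell\}$; all estimates also hold on a slightly larger annulus. They are uniform in $E\in U$, and $U$ will be shrunk finitely many times. The sign $\simeq$ means equality up to a factor $1+O(e^{-cq})$.

The following observation will be used twice. Let $P(z)$ be rank one projections and $S(z)$ invertible operators, holomorphic in $E$ and in $z$ near a closed annulus. Assume that $S(z)$ maps the range of $P(z)$ onto that of $P(\omega z)$. Holomorphic line bundles over an annulus are trivial, so the range has a zero-free section at $E_0$. Applying $P$ extends it to nearby $E$. Any zero-free holomorphic section $s$ defines a zero-free holomorphic *multiplier* $\lambda$ by
$$S(z)s(z)=\lambda(z)s(\omega z).$$
If $\tilde P$ has the same properties for $\tilde\omega$, and $\tilde P-P=O(|\tilde\alpha-\alpha|)$, then the multiplier of the section $\tilde Ps$ satisfies
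$$\tilde\lambda-\lambda=O(|\tilde\alpha-\alpha|).\tag{2.2}$$

**2.1 Lemma.** *There are zero-free holomorphic functions $w_\pm$ on $U$ with $L(E,t)=\log|w_\pm|+\kappa_\pm t$ on the two rings, and numbers $a_\pm=a_\pm(E,q)$ with $|a_\pm|=|w_\pm|^q(1+O(\|q\alpha\|))$, such that for $y=z^q+z^{-q}$, $z\in\mathcal A$,*
$$D(X)-y\simeq a_\pm X^{\kappa_\pm}\quad\text{on }|X|=e^{\pm2\sigma q}.\tag{2.3}$$
*Between these circles $D-y$ has exactly one zero $X(y)$, counted with multiplicity, and*
$$X(y)\simeq-\frac{a_-}{a_+},\qquad\log\frac{X(y)}{X(0)}\simeq\frac{y}{a_+X(0)^{\kappa_+}} .\tag{2.4}$$

**Proof:** Consider the projection onto the unstable direction of $A$ along the stable one. Its entries are affine functions of the $\Gamma_{jl}$ with $j,l\in\{-1,0\}$. By (2.1), the observation applies on both rings with $S=A$.

Write the multipliers as $w_\pm x^{\kappa}e^{\rho_\pm(x)}$, where $\rho_\pm$ has mean zero. Then $L(E,t)=\log|w_\pm|+\kappa t$, so $\kappa=\kappa_\pm$. The product of the rational multiplier over an orbit is an eigenvalue of $\tilde A_q$. Only Laurent coefficients of $\tilde\rho_\pm$ with index divisible by $q$ survive in it. On $|x|=e^{\pm2\sigma}$ this eigenvalue is therefore $\simeq a_\pm x^{q\kappa_\pm}$, where
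$$a_\pm=(-1)^{(q-1)\kappa_\pm}\tilde w_\pm^{\,q}.$$
Its modulus exceeds $e^{(\ell+c)q}$. This proves (2.3), and (2.2) gives the size of $a_\pm$.

The argument principle yields the zero $X(y)$ and a factorization
$$D(X)-y=X^{\kappa_-}(X-X(y))e^{F(X)}$$
with $F$ holomorphic. On the outer circle $(1-X(y)/X)e^F\simeq a_+$. On the inner circle $(1-X/X(y))e^F\simeq-a_-/X(y)$. Taking means of logarithms gives $X(y)\simeq-a_-/a_+$.

Since $|w_+|=|w_-|$ at $E_0$, we may assume $|\log|X(y)||<\sigma q$. Then $e^F\simeq a_+$ on both circles, and hence between them. Evaluating the factorization for $y=0$ at $X(y)$ gives
$$y\simeq a_+X(y)^{\kappa_-}(X(y)-X(0)),$$
which proves (2.4). ∎

The dual operator is
$$(\hat H_z\eta)_m=\sum_kV_k\eta_{m+k}+(\omega^mz+\omega^{-m}z^{-1})\eta_m .$$
A solution of $\hat H_z\eta=E\eta$ is *tame* if $\eta_m=O(e^{2\sigma|m|})$. Put $\Gamma(x,z)=\sum_j\Gamma_{j0}(x)z^j$, and define matrices
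$$T^t(z)_{mn}=\langle x^{m-n}\Gamma(x,\omega^mz)\rangle_t,\qquad T^\pm=T^{\pm2\sigma},\qquad K=T^--T^+ .$$
For $h(\delta)$, this difference of two resolvents already appears in the proof of [R, Theorem 2.16].

**2.2 Lemma.** *The tame solutions form a line. It is spanned by a vector $s(z)$, holomorphic in $(E,z)$, such that*
$$K(z)_{mn}=s_m(z)s_{-n}(1/z),\qquad s_{m+1}(z)=\lambda(z)s_m(\omega z).\tag{2.5}$$
*There are holomorphic functions $\tilde\lambda$ which satisfy (2.2) and*
$$\prod_{j=0}^{q-1}\tilde\lambda(\tilde\omega^jz)=X(z^q+z^{-q}).\tag{2.6}$$

**Proof:** The equation for the Green function reads
$$(E-z-z^{-1})\Gamma(x,z)-\sum_kV_kx^k\Gamma(x,\omega^kz)=1 .\tag{2.7}$$
Hence $(E-\hat H_z)T^\pm=I$. The definition of $T^\pm$ and the identity $\Gamma_{j0}(x)=\Gamma_{-j,0}(\omega^jx)$ give
$$T^\pm(z)_{m+1,n+1}=T^\pm(\omega z)_{mn},\qquad T^\pm(z)_{mn}=T^\pm(1/z)_{-n,-m}.\tag{2.8}$$
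Since $\hat H$ has the same symmetries, $T^\pm(E-\hat H_z)=I$ as well. Moving the circles within the rings shows that
$$|T^\pm_{mn}|\le Ce^{\pm2\sigma(m-n)-\sigma|m-n|}.$$
In particular, the columns of $K$ are tame solutions.

Let $\chi$ be the indicator of $m\ge0$, and $J=[\hat H_z,\chi]$. The entries $J_{mn}=V_{n-m}(\chi_n-\chi_m)$ are $O(e^{-4\sigma(|m|+|n|)})$. For a tame solution $\eta$, absolute convergence justifies
$$\chi\eta=T^+(E-\hat H_z)\chi\eta=-T^+J\eta,\qquad(1-\chi)\eta=T^-J\eta .$$
Thus $P=KJ$ is a projection onto the tame solutions. It is bounded and holomorphic on the Hilbert space of sequences with $(e^{-3\sigma|m|}\eta_m)\in\ell^2$.

All of this also holds for $\tilde\alpha$. By (2.1),
$$\tilde K_{mn}-K_{mn}=O\left(|\tilde\alpha-\alpha|(1+|m|)e^{2\sigma|m-n|}\right),$$
so $\tilde P-P=O(|\tilde\alpha-\alpha|)$.

For $\tilde\alpha$, (2.7) is a $q\times q$ linear system for the numbers $\tilde\Gamma(x,\tilde\omega^mz)$. The finite Fourier transform turns its matrix into a Floquet matrix of $E-\tilde H_x$. Its determinant is therefore $D(x^q)-y$, where $y=z^q+z^{-q}$. By Lemma 2.1, its zeros between the circles are simple and satisfy $x^q=X(y)$. So the dual solutions with $\eta_{m+q}=X(y)\eta_m$ form a line, and they are tame. By the residue theorem this line contains the columns of $\tilde K$. Hence $\tilde P$ has rank one, and so do $P$ and $K$.

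Apply the observation with $(S\eta)_m=\eta_{m+1}$. For any section $s$ this gives the second identity in (2.5), together with (2.2) and (2.6). By (2.8),
$$K(z)_{mn}=\nu(z)s_m(z)s_{-n}(1/z),$$
where $\nu$ is zero-free and $\nu(z)=\nu(1/z)$. Such a function has a holomorphic square root with the same symmetry. We choose the section $\sqrt\nu\,s$. ∎

**2.3 Lemma.** *We have $\lambda=ge^{\phi}$, where $g=g(E)$ and $\phi=\sum_{k\ne0}\phi_k(E)z^k$ are holomorphic, and*
$$|g|=|w_-/w_+|,\qquad|\phi_k|\le Ce^{-\ell|k|},\qquad\phi_{-k}=\omega^{-k}\phi_k .$$
*For $q\in Q$,*
$$q\phi_q\simeq\left(a_+g^{\kappa_+q}\right)^{-1}.\tag{2.9}$$

**Proof:** By (2.4) and (2.6), $\tilde\lambda$ has winding number zero, and hence so has $\lambda$. This gives $\lambda=ge^\phi$ and $\tilde\lambda=\tilde ge^{\tilde\phi}$, with $\tilde g-g$ and $\tilde\phi-\phi$ of order $|\tilde\alpha-\alpha|$ on $\mathcal A$. From (2.5) and (2.8) we get $\lambda(z)=\lambda(1/(\omega z))$, which is the symmetry of the $\phi_k$.

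Take logarithms in (2.6), insert (2.4), and compare Fourier coefficients on $\mathbb T$. This gives
$$\tilde g^{\,q}\simeq X(0),\qquad q\tilde\phi_q\simeq\left(a_+X(0)^{\kappa_+}\right)^{-1}.$$
Taking $q$-th roots in the first relation and letting $q\to\infty$ gives $|g|$. For $q\in Q$ we have $\tilde g^{\,q}\simeq g^q$ and
$$q|\tilde\phi_q-\phi_q|\le C\|q\alpha\|e^{-\ell q}\le Ce^{-3Lq/2}.$$
This proves (2.9), since $|w_+g^{\kappa_+}|$ is close to $e^L$ on $U$. ∎

The equation $\psi(\omega z)-\psi(z)=\phi(z)$ has the formal solution
$$\psi(z)=\sum_{k\ge1}\psi_k(z^k-z^{-k}),\qquad\psi_k=\frac{\phi_k}{\omega^k-1}.$$
We identify $\xi\in\ell^2(\mathbb Z)$ with $\sum\xi_nz^n\in L^2(\mathbb T)$. We also use Zygmund's inequalities [Z, Ch. V, §8]. If $F\in L^2$ has frequencies in $\pm Q$, then $\|F\|_2\le C\|F\|_1$ and $\|F\|_p\le C\sqrt p\,\|F\|_2$. In particular, for every finite $p$, $\|e^F\|_p$ is bounded in terms of $p$ and $\|F\|_2$.

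**2.4 Theorem.** *Let $E$ be simple and $L=L(E,0)$. Then $E$ is an eigenvalue of $H_x$ for some $x\in\mathbb T$ if and only if $S_2(e^L)<\infty$. In that case these phases form the single orbit $\omega^{\mathbb Z}g(E)$, and the eigenvectors satisfy*
$$\limsup_{|n|\to\infty}|\xi_n|^{1/|n|}=e^{b(\alpha)-L}.$$

**Proof:** Necessity is Theorem 1.3. Suppose $S_2(e^L)<\infty$ and take $E_0=E$. Then $|g|=1$, and $|\psi_q|\simeq|\gamma_q|$ on $Q$ by (2.9). Off $Q$, the $\psi_k$ decay exponentially by Lemma 1.1. Hence $\psi$ is the sum of an analytic function and a lacunary $L^2$ series, and
$$f=e^\psi s_0\in L^2(\mathbb T),\qquad e^{\psi(z)}s_m(z)=g^mf(\omega^mz).\tag{2.10}$$
In particular $f\ne0$. The dual equation at $m=0$ says that $H_gf=Ef$. Thus $u^kf$ is an eigenvector of $H_x$ when $\omega^kx=g$.

Conversely, let $H_xf_1=Ef_1$ with $0\ne f_1\in L^2$. For almost every $z$, the sequence $x^mf_1(\omega^mz)$ is a tame solution. So it equals $a(z)g^mf(\omega^mz)$ with $a$ measurable and not identically zero. Shifting $m$ gives $xa(\omega z)=ga(z)$, whence $x\in\omega^{\mathbb Z}g$.

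The lower bound on the decay is in Theorem 1.3. The upper bound is trivial if $b(\alpha)=L$. If $b(\alpha)<\ell<L$, then $f$ is holomorphic for $|\log|z||<\ell-b(\alpha)$. The eigenvector is unique up to shifts and scalars, so we may let $\ell\to L$. ∎

**Remark.** Simplicity cannot be dropped from the sufficiency statement. For $V(x)=\beta(\delta x^2+\delta^{-1}x^{-2})$ we obtain the operators $h(\delta x^2)$ with frequency $2\alpha$. By (3.1) below, if $R>1$, then on their spectrum $L=\log R$ and the slope jumps by two. Placing large partial quotients after even denominators produces $\alpha$ with $b(\alpha)<\log R<b(2\alpha)$. Then $S_2(R)$ converges for $\alpha$, but Theorem 1.3 for $2\alpha$ excludes eigenvalues.

## 3. Point spectrum and completeness for the operators $h(\delta)$

From now on $r=|\delta|>1$, $R=\beta r$ and $V(x)=\beta(rx+r^{-1}x^{-1})$, so that $H_x=h(rx)$. The first lemma adapts Avila's argument for critical coupling; see [AJM].

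**3.1 Lemma.** *If $R\le1$, then $h(\delta)$ has no eigenvalues.*

**Proof:** Let $f\in L^2$ be an eigenvector for $E$, and $\kappa=\delta^{-2}$. Put
$$\hat A(z)=\begin{pmatrix}\frac{E-z-1/z}{\beta\delta}&-\kappa\\1&0\end{pmatrix},\qquad B(z)=\begin{pmatrix}f(z)&\kappa f(1/z)\\f(z/\omega)&f(\omega/z)\end{pmatrix}.$$
The eigenvalue equation gives $\hat A(z)B(z)=B(\omega z)\operatorname{diag}(1,\kappa)$. By ergodicity, $\det B$ is constant and both columns are non-zero almost everywhere. If $\det B=0$, their ratio satisfies $a(z)=\kappa a(\omega z)$. This contradicts recurrence, since $|\kappa|\ne1$. So $B^{-1}\in L^2$.

Let $n\to\infty$ with $\omega^n\to1$. Then
$$\operatorname{tr}\hat A_n(z)=\operatorname{tr}\left(B(\omega^nz)\operatorname{diag}(1,\kappa^n)B(z)^{-1}\right)\to1\quad\text{in }L^1 .$$
But the coefficient of $z^n$ on the left has modulus $R^{-n}\ge1$. ∎

Let $\mu$ be the density of states measure of $h$. For $E\notin Sp(h)$ put
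$$G(E)=\beta^{-1}\exp\int\log(E-E')\,d\mu(E'),$$
with arguments in $(-\pi,\pi]$. This is a branch of Riedel's function. By the Thouless formula, the Lyapunov exponent of $h$ is $L_0=\log(\beta|G|)$ off $Sp(h)$. It equals $\max(0,\log\beta)$ on $Sp(h)$ [BJ], and is larger elsewhere by the minimum principle.

As in [A], the function $L(E,\cdot)$ is convex with integer slopes, is even about $-\log r$, and equals $\log R+t+o(1)$ as $t\to\infty$. Hence
$$L(E,t)=\max\{L_0(E),\ \log\beta+|t+\log r|\}.\tag{3.1}$$

Suppose now that $R>1$. By (3.1), $Sp(h(\delta))$ is contained in the curve
$$\Sigma=\{L_0=\log R\}=\{|G|=r\},$$
which does not meet $Sp(h)$. All points of $\Sigma$ are simple, with $L=\log R$, $\kappa_-=0$ and $\kappa_+=1$. We take $2\sigma<\log r$.

The zeros of $\int(E-E')^{-1}d\mu(E')$ are called *critical points*. They are real and are simple zeros. Those on $\Sigma$ are its singular points; at each of them two arcs cross transversally.

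**3.2 Lemma.** *On each disc $U$ we have $rg\in\omega^{\mathbb Z}G$. Moreover,*
$$\psi_q\simeq\gamma_qg^{-q},\qquad q\in Q .\tag{3.2}$$

**Proof:** The coefficient of $X$ in $D$ is $-R^q$. Averaging $D(X)/X$ over the outer circle in (2.3) gives $a_+\simeq-R^q$. So (3.2) follows from (2.9).

By Lemma 2.3 and (3.1), $|rg|=|G|$. The sequence $r^ms_m(z)$ is the solution of
$$\beta(\eta_{m+1}+\eta_{m-1})+(\omega^mz+\omega^{-m}z^{-1})\eta_m=E\eta_m\tag{3.3}$$
which decays at $-\infty$, and its multiplier is $r\lambda$. Equation (3.3) does not involve $r$. Multiplying a section by a continuous zero-free function on $\mathbb T$ changes $g$ by a power of $\omega$.

Every $E_0\notin Sp(h)$ is simple for $r=|G(E_0)|$. The resulting local functions $rg$ therefore agree on overlaps up to powers of $\omega$. It follows that the class of $rg/G$ in $\mathbb T/\omega^{\mathbb Z}$ is constant off $(-\infty,\max Sp(h)]$. It has the same value at the remaining resolvent points, because $G$ is continuous from above.

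For large real $E$ and $z\in\mathbb T$, the decaying solution of (3.3) with $\eta_0=1$ is positive. Since $G(E)>0$ there, the class is trivial. ∎

**3.3 Theorem.** *Let $\alpha$ be irrational, $\beta>0$, $|\delta|>1$ and $R=\beta|\delta|$.*

(i) *If $S_2(R)=\infty$, then $h(\delta)$ has no eigenvalues.*

(ii) *If $S_2(R)<\infty$, then $Sp(h(\delta))=\{|G|=|\delta|\}$. A point $E$ of this curve is an eigenvalue of $h(\delta)$ if and only if $\delta\in\omega^{\mathbb Z}G(E)$. Its eigenvector satisfies*
$$\limsup_{|n|\to\infty}|\xi_n|^{1/|n|}=e^{b(\alpha)}/R .$$

**Proof:** If $R\le1$, the series diverges and Lemma 3.1 applies. If $R>1$, combine Theorem 2.4 with Lemma 3.2, and recall that the spectrum does not depend on the argument of $\delta$. ∎

We turn to completeness. Orient $\Sigma$ as the boundary of $\{L_0<\log R\}$. By (3.1) and Cauchy's theorem in $x$, $T^0=T^-$ just outside $\Sigma$ and $T^0=T^+$ just inside. Let $F$ be holomorphic near $\Sigma$. Contracting the contour that defines $F(H_x)$ onto $\Sigma$ gives, for any $R>1$ and $z\in\mathbb T$,
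$$\Big\langle x^m\sum_jF(H_x)_{j0}z^j\Big\rangle_0=\frac1{2\pi i}\int_\Sigma F(E)K(E,z)_{0,-m}\,dE .\tag{3.4}$$

For the rest of this paragraph assume $S_2(R)<\infty$. For $y,z\in\mathbb T$ put
$$\Lambda(y,z)=\sum_{q\in Q}\gamma_qy^{-q}(z^q-z^{-q}),\qquad M_y(z)=e^{\Lambda(y,z)} .$$
By Zygmund's inequalities, $y\mapsto M_y$ is continuous into $L^2$. Also $M_y(1/z)=1/M_y(z)$. Each difference $\Lambda(\omega^ky,\omega^lz)-\Lambda(y,z)$ has coefficients $O(R^{-q})$, and so is holomorphic near $\mathbb T^2$.

By (3.2) and Lemma 1.1, the formal series $\psi^\circ=\psi-\Lambda(g(E),z)$ converges to a holomorphic function near $U\times\mathbb T$, if $U$ is small. For $E\in U\cap\Sigma$ the eigenvector (2.10) therefore factors as
$$f_E=M_{g(E)}f_E^\circ,\qquad f_E^\circ=e^{\psi^\circ}s_0,\tag{3.5}$$
with $f^\circ$ holomorphic in $(E,z)$. Fix a finite cover of $\Sigma$ by such discs $U_i$.

We use the bilinear form $(f_1,f_2)=\int_{\mathbb T}f_1(z)f_2(1/z)\,dz$. The operators $H_x$ are symmetric for it, so eigenvectors for distinct eigenvalues are orthogonal.

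**3.4 Lemma.** *For $E\in\Sigma$, $(f_E,f_E)=g'(E)/g(E)$. If $E$ is critical, then*
$$(H_{g(E)}-E)\,M_{g(E)}\partial_Ef_E^\circ=f_E .$$

**Proof:** By (2.5) and (2.10), $(f_E,f_E)=\langle\Gamma_{00}\rangle_{-2\sigma}-\langle\Gamma_{00}\rangle_{2\sigma}$. By (3.1) we may move the first circle to $|x|=1/r$ and the second to infinity. The result is $\int(E-E')^{-1}d\mu(E')=g'/g$.

For all $E\in U$ the dual equation reads
$$(E-z-z^{-1})f_E^\circ(z)=\sum_{j=\pm1}V_jg^je^{\Lambda(g,\omega^jz)-\Lambda(g,z)}f_E^\circ(\omega^jz).$$
Differentiate at a point where $g'=0$ and multiply by $M_g$. ∎

The first identity is Riedel's when $b(\alpha)=0$. The next lemma is in the spirit of [JK].

**3.5 Lemma.** *For almost every $x\in\mathbb T$, the eigenvectors of $H_x$ are complete.*

**Proof:** Call a bounded measurable field of operators $Y_x$ *covariant* if $Y_{\omega x}=u^{-1}Y_xu$. Examples are $u$ and $(v_x\xi)_n=\omega^nx\xi_n$. We claim that
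$$\int_{\mathbb T}(Y_x)_{00}\,dx=\frac1{2\pi i}\int_\Sigma(Y_{g(E)}f_E,f_E)\,dE,\tag{3.6}$$
where $\Sigma$ is cut into pieces lying in the discs $U_i$.

Since $K(z)_{0,-m}=g^mf_E(z)f_E(\omega^m/z)$, comparing coefficients of $z^j$ in (3.4) with $F=1$ proves (3.6) for $Y=u^jv^m$. The torus acts isometrically on covariant fields, by rotating $x$ and by conjugating with rotations of $z$. The Fejér means of $Y$ for this action are uniformly bounded linear combinations of the $u^jv^m$. A subsequence converges entrywise to $Y_x$ for almost every $x$. Since $g$ pulls back null sets to null sets and $\|f_E\|_2$ is bounded, dominated convergence proves (3.6).

Let $Y_x$ be the orthogonal projection onto the orthogonal complement of the eigenvectors of $H_x$. This field is covariant, and it is measurable by Theorem 3.3 and (3.5). The right side of (3.6) vanishes. Hence all diagonal entries of $Y_x$ vanish almost everywhere, and $Y_x=0$. ∎

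**3.6 Theorem.** *If $S_2(R)<\infty$, the root vectors of $h(\delta)$ span a dense subspace of $\ell^2(\mathbb Z)$, for every argument of $\delta$. It suffices to take the eigenvectors and one generalized eigenvector for each critical eigenvalue.*

**Proof:** Choose a continuous partition of unity $\chi_i$ on $\Sigma$, subordinate to the $U_i$ and constant near each critical point. For $y\in\mathbb T$ put
$$\Pi_y(z,z')=\sum_i\ \sum_{E\in U_i,\ g(E)=y}\chi_i(E)\operatorname*{Res}_{E'=E}\frac{y\,f^\circ_{E'}(z)f^\circ_{E'}(1/z')}{g(E')-y},$$
where $g$ and $f^\circ$ belong to $U_i$. Near a critical point the two residues have equal weights and add up to a contour integral. Hence $\Pi_y$ is continuous in $y$, with values in the bounded holomorphic functions on a fixed neighbourhood of $\mathbb T^2$.

Let $N_{k,x}(z)=z^kM_{\omega^kx}(z)/M_x(z)$. The coefficients of $\Lambda(\omega^kx,z)-\Lambda(x,z)$ are bounded by $\min(2|\gamma_q|,|k|R^{-q})$. By dominated convergence this function is $o(|k|)$, uniformly for $x\in\mathbb T$ and $z$ in a thin annulus. For a trigonometric polynomial $\varphi$ define
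$$\Theta_x\varphi(z)=\sum_{k\in\mathbb Z}N_{k,x}(z)\int_{\mathbb T}\Pi_{\omega^kx}(z,z')N_{k,x}(1/z')\varphi(z')\,dz' .$$
Moving the circle of integration shows that the $k$-th term is $O(e^{-c|k|})$. So $\Theta_x\varphi(z)$ is continuous on $\mathbb T^2$. By (3.5) and Lemma 3.4, $M_x\Theta_x\varphi$ lies in the closed span of the stated root vectors of $H_x$.

For all but countably many $x$, no eigenvalue of $H_x$ is critical. For such $x$, an eigenvalue $E\in U_i$ determines exactly one $k$ with $g(E)=\omega^kx$. Put $e=N_{k,x}f_E^\circ$. Then $M_xe=u^kf_E$ is the eigenvector, and by Lemma 3.4 its contribution to $\Theta_x\varphi$ is
$$\chi_i(E)\frac{(\varphi,e)}{(e,e)}\,e .$$
Multiplication by $M_x$ preserves the bilinear form. Hence $M_x(\varphi-\Theta_x\varphi)$ is orthogonal, in that form, to every eigenvector. By Lemma 3.5, $\Theta_x\varphi=\varphi$ for almost every $x$. By continuity this holds for every $x$.

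The closed span thus contains every $M_x\varphi$. These functions are dense in $L^2$, since $M_x\ne0$ almost everywhere. ∎

## 4. Similarity to a normal operator

If $Y$ is covariant, then $\int Y_xv_x^m\,dx$ commutes with $u$ and is therefore a multiplication operator on $L^2(\mathbb T)$. This gives
$$\Big|\Big\langle x^m\sum_j(Y_x)_{j0}z^j\Big\rangle_0\Big|\le\sup_x\|Y_x\| .\tag{4.1}$$
In both uses below the left side is continuous, so the bound holds for every $z\in\mathbb T$.

**4.1 Lemma.** *If $R\le1$, then $h(\delta)$ is not similar to a normal operator.*

**Proof:** By (3.1) the spectrum is real. Similarity would therefore give $\|e^{i\tau h(y)}\|\le C$ for real $\tau$ and $|y|=r$. The reflection $n\mapsto-n$ gives the same for $|y|=1/r$.

Let $\hat h_z$, $z\in\mathbb T$, be the self-adjoint operator on the left of (3.3). Checking on monomials in $u$ and $v$ shows that, for every $t$,
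$$(e^{i\tau\hat h_z})_{0,-m}=\Big\langle x^m\sum_j(e^{i\tau h(x)})_{j0}z^j\Big\rangle_t .$$
Take $t=\pm\log r$ and use (4.1). By covariance, $|(e^{i\tau\hat h_z})_{mn}|\le Cr^{-|m-n|}$ for all $\tau$ and $z$. By the RAGE theorem, every $\hat h_z$ has pure point spectrum. But for an even almost periodic potential there are no eigenvalues on a dense $G_\delta$ subset of the hull [JS]. ∎

**4.2 Lemma.** *If $R>1$ and $h(\delta)$ is similar to a normal operator, then $S_2(R)<\infty$.*

**Proof:** We have $\|F(H_x)\|\le C\max_\Sigma|F|$ for rational $F$ with poles off $\Sigma$. These functions are dense in $C(\Sigma)$ by the Hartogs–Rosenthal theorem, since $\Sigma$ has area zero. So (3.4), (4.1) and (2.8) give
$$\int_\Sigma|K(E,z)_{mn}|\,|dE|\le C\qquad(z\in\mathbb T,\ m,n\in\mathbb Z).$$

Take a short non-singular arc of $\Sigma$, parametrized by $y=g(E)\in I\subset\mathbb T$. With $\phi^{(m)}(z)=\sum_{j=0}^{m-1}\phi(\omega^jz)$, (2.5) gives
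$$K(z)_{m+n,-n'}=g^me^{\phi^{(m)}(z)}s_n(\omega^mz)s_{n'}(1/z).$$
The function $|s_0|+|s_1|$ is bounded below, because the dual equation has order two. Summing over $n,n'\in\{0,1\}$ yields $\int_I\exp(\operatorname{Re}\phi^{(m)})\,dy\le C$. Since $\phi^{(m)}$ has mean zero in $z$,
$$\int_I\int_{\mathbb T}|\operatorname{Re}\phi^{(m)}|\,dz\,dy\le C\qquad(m\ge1).\tag{4.2}$$

The $q$-th Fourier coefficient of $\operatorname{Re}\phi^{(m)}$ is $i(\omega^{mq}-1)\operatorname{Im}\psi_q$. By (3.2), $\int_I|\operatorname{Im}\psi_q|\,dy\ge c|\gamma_q|$ for large $q\in Q$. So (4.2) shows that the $\gamma_q$ are bounded.

By Lemma 1.1, the frequencies outside $\pm Q$ now contribute a uniformly bounded function to $\phi^{(m)}$. Thus (4.2) holds for the lacunary part alone. The inequalities of Zygmund and Minkowski give
$$\sum_Q|\omega^{mq}-1|^2|\gamma_q|^2\le C .$$
Averaging over $m$ yields $\sum_Q|\gamma_q|^2<\infty$. ∎

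For a continuous map $y\mapsto a(y,\cdot)$ from $\mathbb T$ to $L^2(\mathbb T)$, define
$$\operatorname{Op}_x(a)z^k=z^ka(\omega^kx,z).$$
Let $\mathcal B$ be the set of $a$ for which this operator is bounded for some $x$. By covariance and continuity it is then bounded for all $x$, with the same norm. This norm is invariant under translations of $\mathbb T^2$. Since $\operatorname{Op}(z^jy^ma)=u^j\operatorname{Op}(a)v^m$, the space $\mathcal B$ is a module over the Wiener algebra of $\mathbb T^2$, and it contains that algebra.

**4.3 Lemma.** *Suppose $S_2(R)<\infty$, and let $a\not\equiv0$ be smooth on $\mathbb T^2$. Then $ae^\Lambda\in\mathcal B$ if and only if $S_1(R)<\infty$.*

**Proof:** If $S_1(R)<\infty$, then $ae^\Lambda$ is in the Wiener algebra.

Conversely, let $ae^\Lambda\in\mathcal B$. Translation by $(\omega^k,\omega^l)$ multiplies $e^\Lambda$ by a zero-free analytic function. Hence $a(\omega^ky,\omega^lz)e^\Lambda\in\mathcal B$. Finitely many of these translates of $a$ have no common zero, so $e^\Lambda\in\mathcal B$.

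Put $\Phi(\zeta)=\exp\sum_Q\gamma_q\zeta^q$. Then $\Phi^{\pm1}$ lie in the Hardy space $H^2$, $\Phi(0)=1$, and $e^\Lambda=\Phi(z/y)/\Phi(1/(yz))$. Averaging over the translations $(y,z)\mapsto(\zeta y,\zeta z)$ shows that $\Phi(z/y)\in\mathcal B$.

The product $\prod_Q(1+\gamma_q\zeta^q)e^{-\gamma_q\zeta^q}$ converges in the Wiener algebra, because $\sum|\gamma_q|^2<\infty$. Therefore $\Psi(z/y)\in\mathcal B$, where
$$\Psi(\zeta)=\prod_Q(1+\gamma_q\zeta^q)=\sum_j\Psi_j\zeta^j .$$
Conjugating $\operatorname{Op}_1(\Psi(z/y))$ by $\operatorname{diag}(\omega^{n(n-1)/2})$ gives multiplication by
$$\Psi^*(\zeta)=\sum_j\Psi_j\omega^{j(j-1)/2}\zeta^j .$$
So $\Psi^*$ is bounded.

Choose $\epsilon_q\in\mathbb T$ with $\epsilon_q\gamma_q\omega^{q(q-1)/2}=|\gamma_q|$. For finite $Q'\subset Q$, the Riesz product $\prod_{Q'}(1+\operatorname{Re}(\epsilon_q\zeta^{-q}))$ is a probability density. The integral of $\Psi^*$ against it equals
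$$\sum_{F\subset Q'}\ \prod_{q\in F}\frac{|\gamma_q|}2\prod_{\substack{q,q'\in F\\q<q'}}\omega^{qq'} .$$
The last product has real part at least $1/2$, since $\sum_Qq\|q\alpha\|<1/6$. Thus $\prod_{Q'}(1+|\gamma_q|/2)\le2\|\Psi^*\|_\infty$, and $\sum_Q|\gamma_q|<\infty$. ∎

**4.4 Theorem.** *Let $\alpha$ be irrational, $\beta>0$, $|\delta|>1$ and $R=\beta|\delta|$. The following are equivalent.*

(i) *$h(\delta)$ is similar to a normal operator.*

(ii) *$h(\delta)$ has a Riesz basis of eigenvectors.*

(iii) *$S_1(R)<\infty$, and the curve $\{|G|=|\delta|\}$ contains no critical point.*

**Proof:** Clearly (ii) implies (i). Each of (i) and (iii) implies $S_2(R)<\infty$; for (i) this follows from Lemmas 4.1 and 4.2. We may therefore use (3.5).

On a short non-singular arc of $\Sigma$ take the coordinate $y=g(E)$ and a smooth cutoff $\vartheta(y)\not\equiv0$. Put $a(y,z)=\vartheta(y)f_E^\circ(z)$. The non-zero columns of $\operatorname{Op}_x(ae^\Lambda)$ are the vectors
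$$\vartheta(\omega^kx)\,u^kf_E,\qquad g(E)=\omega^kx .$$
They are eigenvectors of $H_x$ with distinct eigenvalues and bounded norms.

Assume (iii). Cover $\Sigma$ by finitely many arcs on which such cutoffs equal one. By Lemma 4.3, the eigenvectors $u^kf_E$, one for each eigenvalue, form a Bessel sequence. By Lemma 3.4, the complex conjugates of the sequences $(g/g')u^kf_E$ form a biorthogonal system. It is also a Bessel sequence, since $g/g'$ is bounded. Together with Theorem 3.6 this proves (ii).

Assume (i). The columns above are then the image of a bounded orthogonal family under a bounded operator. Hence $ae^\Lambda\in\mathcal B$, and Lemma 4.3 gives $S_1(R)<\infty$. Moreover,
$$\|(E-H_x)^{-1}\|\le C/\operatorname{dist}(E,\Sigma)$$
for one $x\in\mathbb T$, and therefore for all. If $E_c\in\Sigma$ were critical, the Jordan chain of Lemma 3.4 would give $\|(E-H_{g(E_c)})^{-1}\|\ge c|E-E_c|^{-2}$ near $E_c$. This is impossible along a ray from $E_c$ that is tangent to neither arc of $\Sigma$. ∎

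**Remarks.** 1) All three possibilities occur on the line $b(\alpha)=\log R$. Fix $R>1$ with $\Sigma$ non-singular, and suppose the partial quotients satisfy $a_{n+1}=\lceil n^{-\tau}R^{q_n}\rceil$ for $n\ge1$. If $\tau\le1/2$, there are no eigenvalues. If $1/2<\tau\le1$, the eigenvectors are complete but do not form a Riesz basis. If $\tau>1$, the operator is similar to a diagonal one, although no eigenvector decays exponentially.

2) The case $0<|\delta|<1$ follows by the reflection $n\mapsto-n$, with $R=\beta/|\delta|$.
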